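# Principal Component Analysis under local privacy with limited interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many users are needed to estimate a principal component in the spiked covariance model when each user releases one $\alpha$-locally private message and the messages are collected in $T$ rounds. In dimension $p$, for a spike and an accuracy of constant order, we obtain three results. First, the sample complexity is of exact order $\alpha^{-2}p^2\,T(p^{1/T}-1)$ for every $T$. It is therefore $\alpha^{-2}p^{2+1/T}$ for fixed $T$ and $\alpha^{-2}p^2\log p$ for unrestricted $T$. Second, for an $s$-sparse component and unrestricted $T$, it is of exact order $\alpha^{-2}ps\log s$. Third, we find the sparse sample complexity for every $T$ up to a factor $\log(ep/s)$. All bounds are nonasymptotic and also give the dependence on the spike and on the accuracy. Our protocols use one bit per user.

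## 1 Introduction

Let $n$ users hold independent observations $X_1,\dots,X_n\in\mathbb R^p$ with distribution

$$P_\beta=N(0,I_p+\beta\beta^\top),\qquad \beta\in\mathcal B=\{\beta:\ |\beta|_0\le s,\ \lambda\le|\beta|_2^2\le2\lambda\}.\tag{1.1}$$

We want to estimate the first principal component $\theta_1=\beta/|\beta|_2$. The case $s=p$ is ordinary Principal Component Analysis (PCA). The observations themselves are never seen. User $i$ releases a message $Z_i$ drawn from a Markov kernel $Q_i(\cdot\mid X_i)$ that is $\alpha$-private:

$$Q_i(E\mid x)\le e^{\alpha}Q_i(E\mid x')\quad\text{for all }x,x'\text{ and all measurable }E.\tag{1.2}$$

In a $T$-round protocol, the users are divided in advance into groups of sizes $m_1,\dots,m_T$, and group $t$ speaks in round $t$. Its kernels may depend on the history $H_{t-1}$, which consists of a public random seed and all earlier messages. The choice $T=1$ gives the non-interactive protocols, and $T=n$ gives the sequentially interactive protocols of [8]. We write $n^*(T)$ for the least $n$ such that some $T$-round protocol outputs a unit vector $\hat\theta$ with

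$$\inf_{\beta\in\mathcal B}\ \mathbb P_\beta\big(\|\hat\theta\hat\theta^\top-\theta_1\theta_1^\top\|_2^2\le\epsilon\big)\ge2/3,\tag{1.3}$$

and we set $n^*(\infty)=\min_Tn^*(T)$.

Local privacy is used when the data collector is not trusted. Each round requires the collector to wait for a large population of devices, so it matters how many users an extra round saves. Interaction is known to help for linear classification [6], for structured mean estimation [2] and, in a related model, for vertically federated regression [3]. These results compare one round with several. Joseph, Mao and Roth [15] separate $T$ rounds from $T+1$ by means of pointer chasing, a problem designed to require rounds.

For PCA, even the sample complexity was not known, to our knowledge. Take $\lambda$ and $\epsilon$ constant and $s=p$. Wang and Xu [23] study non-interactive protocols for data in the unit ball, adding noise to $X_iX_i^\top$. In (1.1) the data have norm about $\sqrt p$, and this approach needs about $p^3/\alpha^2$ users. The general lower bound methods [1, 4, 7, 8] give the rate of mean estimation, $p^2/\alpha^2$, and do not distinguish two rounds from $n$ rounds. Noisy power iterations are the usual interactive procedure [10, 11]. Optimal rates are available in the federated setting, where each client has enough data to compute a spectral estimate alone [17].

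Our starting point is Lounici's analysis of sparse PCA with missing observations [18]. There, each coordinate is seen with probability $\delta$, and the second moments are corrected for this known perturbation without imputing anything. The cost is a factor $\delta^{-2}$. The hard instances consist of a large fixed part, which we call an *anchor*, and a small sparse perturbation. The perturbation is visible through its products with the anchor, so two things must be observed at once. The diagonal of the covariance matrix costs only $\delta^{-1}$.

Heuristically, a private message resembles an observation with $\delta\approx1/p$. If the protocol already knows a direction correlated with $\theta_1$, it can ask every user to use that direction as the anchor, and one factor of $\delta^{-1}$ disappears. The question becomes how fast an anchor can be learned. Our protocol takes a first anchor from the diagonal or at random. It then improves the anchor on deliberately masked data, with an observation rate that grows geometrically. In our lower bound, the anchor of [18] is made random, and we prove that the information about it cannot grow faster. For $s=p$ the outcome is

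$$n^*(T)\asymp\frac{p^2}{\alpha^2\lambda^2}\left[\frac{1+\lambda}{\epsilon}+T\Big(\big(p/\epsilon\big)^{1/T}-1\Big)\right].$$

Several other ideas are borrowed. Recursive bounds on the growth of information appear in [20] for matrix-vector queries and in [19] for ridge bandits. A related gap between adaptive and nonadaptive designs occurs in bandit phase retrieval [16]. The sparse product prior and the way we add a coordinate to it follow [1]. Selection on the diagonal goes back to [14], and our screening step is a form of distilled sensing [12]. The main new step is Lemma 5, which bounds the information in a private message by the information already collected.

Section 2 gathers notation and known inequalities. Section 3 states the results, and Section 4 proves them.

## 2 Tools and definitions

For $x\in\mathbb R^p$, we write $|x|_q$ for the $l_q$-norm, $J(x)$ for the support, and $|x|_0=|J(x)|$. The vector $x_A$ is obtained by setting to zero the coordinates outside $A$. The canonical basis is $e_1,\dots,e_p$, and $\|\cdot\|_2$ is the Frobenius norm. The loss in (1.3) equals $2\sin^2\angle(\hat\theta,\beta)$. The letters $c$ and $C$ denote positive absolute constants. Set

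$$\bar n=\frac{ps}{\alpha^2\lambda^2},\qquad \ell=\log\frac{ep}{s},\qquad \phi_T(x)=T(x^{1/T}-1),\qquad\phi_0=+\infty.$$

For $x\ge1$, the quantity $\phi_T(x)$ decreases to $\log x$ as $T$ increases. By concavity in $x$,

$$\phi_T(bx)\ge \tfrac b2\,\phi_T(x)\quad\text{if }b\le1\text{ and }bx\ge2.\tag{2.1}$$

All our protocols use a single type of message.

**Definition 1.** Let $u,v\ne0$. To answer the *query* $(u,v)$, a user holding $X$ draws $W'\sim N(0,I_p)$ and computes the sign of $\langle u,X+W'\rangle\langle v,X-W'\rangle$. The answer $Z$ is this sign with probability $e^\alpha/(1+e^\alpha)$, and its opposite otherwise. The *strength* of $v$ is

$$a(v)=\min\{1,\ \langle v,\beta\rangle^2/|v|_2^2\}.$$

This is randomized response, so (1.2) holds. The noise $W'$ cancels the identity part of the covariance. Indeed, the two Gaussian factors have correlation $r(u)r(v)$, where

$$r(v)=\frac{\langle v,\beta\rangle}{(2|v|_2^2+\langle v,\beta\rangle^2)^{1/2}}.$$

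The arcsine law gives $\mathbb EZ=\frac2\pi\tanh(\alpha/2)\arcsin(r(u)r(v))$. Since $a(v)/3\le r(v)^2\le a(v)$, we obtain the following.

**Lemma 1.** *For $\alpha\le1$, the mean $\mu(u,v)$ of the answer has the sign of $\langle u,\beta\rangle\langle v,\beta\rangle$, and*

$$c\,\alpha^2a(u)a(v)\le\mu(u,v)^2\le\alpha^2a(u)a(v).$$

**Definition 2.** A *median level* of $\beta$ is a number $\tau$ such that each of the sets $\{j:\beta_j^2\le\tau\}$ and $\{j:\beta_j^2\ge\tau\}$ carries at least half of $|\beta|_2^2$. We fix one. For $\beta\in\mathcal B$ we have $\tau\ge\lambda/(2s)$.

Let $K$ be the Kullback–Leibler divergence and $h^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. Then $\mathrm{TV}^2\le h^2\le K$ [21, Section 2.4]. For $\omega\in\{-1,1\}^d$, let $\omega^{(j)}$ be $\omega$ with its $j$-th sign flipped. We recall three inequalities from Chapters 3 and 5 of [5].

**Lemma 2.** *Let $\omega$ be uniform on $\{-1,1\}^d$, let $f$ be real-valued, and put $\mathcal Df(\omega)=\sum_j(f(\omega)-f(\omega^{(j)}))^2$. Then*

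$$\mathrm{Var}(f)\le\tfrac14\mathbb E\,\mathcal Df,\qquad \mathbb E[f^2\log f^2]-\mathbb Ef^2\log\mathbb Ef^2\le\tfrac12\mathbb E\,\mathcal Df .$$

*If $\mathcal Df\le v$ everywhere, then $\mathbb P(f>\mathbb Ef+t)\le e^{-t^2/v}$ for all $t>0$.*

## 3 Main results for locally private PCA

The following condition is in force throughout.

**Assumption 1.** We have $s_0\le s\le p$, where $s_0$ is a large enough absolute constant. Moreover, $0<\alpha\le1$, $0<\epsilon\le10^{-3}$ and $0<\lambda\le s/\log^2s$.

The rates are expressed through

$$\Psi_T=\frac{1+\lambda}{\epsilon}+\min\big\{\phi_T(p/\epsilon),\ \phi_{T-1}(s/\epsilon)\big\}.$$

### 3.1 Upper bounds for a given number of rounds

We first describe what one round achieves with a given anchor $v$ and a set $A$ of observed coordinates. Draw independent standard Gaussian vectors $u_1,\dots,u_m$ supported on $A$, and let $Z_i$ be the answer of a new user to $(u_i,v)$. Put $w=\frac1m\sum_iZ_iu_i$, and let $\hat w$ keep the $k$ coordinates of $w$ that are largest in absolute value. This is the usual projection estimator of one-bit compressed sensing [13].

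**Proposition 1.** *Let $k\le D$ be positive integers with $|A|\le D$ and $1\le|\beta_A|_0\le k$. With probability at least $1-e^{-k}$,*

$$\sin^2\angle(\hat w,\beta_A)\le\frac{C\,k\log(eD/k)}{m\,\alpha^2\,a(v)\min\{1,|\beta_A|_2^2/D\}}.$$

A first anchor can be found from the diagonal queries $(e_j,e_j)$.

**Proposition 2.** *There is a one-round protocol with at most $C\bar n(1+\lambda)\ell$ users that returns an index $\hat\jmath$ such that, for every $\beta\in\mathcal B$, with probability at least $0.99$,*

$$\beta_{\hat\jmath}^2\ge c\min\{1,\tau\}.\tag{3.1}$$

*If the number of rounds is unrestricted, $C\bar n(1+\lambda)$ users suffice.*

**Theorem 1.** *For every $T\ge1$, we have $n^*(T)\le C\,\bar n\,\Psi_T\log(ep/s)$.*

1. The first term of $\Psi_T$ is the cost of the last round when a good anchor is available. It corresponds to a squared error of order $\frac{1+\lambda}{\lambda^2}\frac{ps}{n\alpha^2}$, up to the logarithm. The second term is the cost of learning the anchor.

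2. The two arguments of the minimum correspond to two initializations. A random anchor has squared correlation about $1/p$ with $\theta_1$ and is free. A coordinate anchor has squared correlation at least of order $1/s$, but finding it takes one round.

3. Fix $\lambda$, $\epsilon$ and $T$, and omit the factor $\alpha^{-2}\ell$. The bound is $p^2s$ for $T=1$ and $ps\min\{p^{1/T},s^{1/(T-1)}\}$ for $T\ge2$. The better initialization changes at $s=p^{1-1/T}$.

### 3.2 Study of unrestricted interaction

With more rounds, null coordinates can be discarded before Proposition 1 is applied.

**Lemma 3.** *Let $a_0,x\in(0,1]$ and $v\ne0$. There is a sequential test, based on the queries $(e_j,v)$, that keeps or drops a coordinate $j$ and has the following properties.*

- *It uses at most $C\ell^2/(\alpha^2a_0x)$ users.*
- *If $\beta_j=0$, it uses at most $C/(\alpha^2a_0x)$ users on average and keeps $j$ with probability at most $s/p$.*
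- *If $\beta_j\neq0$ and $a(v)\ge a_0$, it drops $j$ with probability at most $x/\min\{1,\beta_j^2\}$.*

**Theorem 2.** *We have*

$$n^*(\infty)\le C\,\bar n\Big(\frac{1+\lambda}{\epsilon}+\log s\Big).$$

### 3.3 Information theoretic lower bounds

The next result applies to arbitrary kernels satisfying (1.2), with no restriction on the length of the messages.

**Theorem 3.** *For every $T\ge1$, we have $n^*(T)\ge c\,\bar n\,\Psi_T$.*

Since $\Psi_T\ge(1+\lambda)/\epsilon+\log s$, the three theorems give the following.

**Corollary 1.** *Up to absolute constants,*

$$n^*(T)\asymp\frac{p^2}{\alpha^2\lambda^2}\Big(\frac{1+\lambda}{\epsilon}+\phi_T(p/\epsilon)\Big)\quad\text{for }s=p\text{ and all }T,$$

$$n^*(\infty)\asymp\frac{ps}{\alpha^2\lambda^2}\Big(\frac{1+\lambda}{\epsilon}+\log s\Big)\quad\text{for all }s_0\le s\le p.$$

Take $s=p$ and fix $\lambda$ and $\epsilon$. For each fixed $T$, one more round divides the sample complexity by a factor of order $p^{1/(T(T+1))}$. To come within a constant factor of $n^*(\infty)$, a number of rounds of order $\log p$ is necessary and sufficient. Even then, PCA costs a factor $\log p$ more than locally private Gaussian mean estimation.

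**Remark 1.** Theorem 3 extends to any class of covariance matrices that contains (1.1). The upper bounds use the spiked form and the known noise level. For a given $T$ and $s\ll p$, a factor $\log(ep/s)$ remains between Theorems 1 and 3. We do not treat $\alpha>1$ or protocols in which a user speaks more than once.

## 4 Proofs

### 4.1 Proof of Proposition 1

Let $u$ be standard Gaussian on $A$ and $\xi=\langle u,\beta_A\rangle/|\beta_A|_2$. The mean $\mu(u,v)$ depends on $u$ only through $\xi$ and $|u|_2$. By symmetry,

$$\mathbb Ew=\mathbb E[\xi\mu(u,v)]\,\beta_A/|\beta_A|_2 .$$

By Lemma 1, $\xi\mu(u,v)$ has constant sign. The event $\{|\xi|\ge1/2,\ |u|_2^2\le4D\}$ has probability at least $1/3$, and on it $a(u)\ge\min\{1,|\beta_A|_2^2/(16D)\}$. Hence

$$|\mathbb Ew|_2^2\ge c\,\alpha^2a(v)\min\{1,|\beta_A|_2^2/D\}.$$

The vector $\hat w$ is a closest $k$-sparse vector to $w$, and $\mathbb Ew$ is $k$-sparse. Therefore $|\hat w-\mathbb Ew|_2^2\le2\langle\hat w-\mathbb Ew,w-\mathbb Ew\rangle$, which gives

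$$|\hat w-\mathbb Ew|_2\le2\sup\{\langle x,w-\mathbb Ew\rangle:\ |x|_2=1,\ |x|_0\le2k,\ J(x)\subset A\}.$$

For each such $x$, the variable $|\langle x,Z_iu_i\rangle|$ is the modulus of a standard Gaussian. So $\langle x,w-\mathbb Ew\rangle$ is sub-gaussian with variance factor $C/m$. Take a $1/2$-net of size at most $5^{2k}$ on each of at most $(eD/k)^{2k}$ supports [22, Section 5.2]. By a union bound, the supremum is at most $C\sqrt{k\log(eD/k)/m}$ with probability at least $1-e^{-k}$. We conclude with $\sin\angle(\hat w,\beta_A)\le|\hat w-\mathbb Ew|_2/|\mathbb Ew|_2$. ∎

### 4.2 Proof of Proposition 2

For integers $0\le l\le\log_2(4s)$, put $x_l=2^{l-1}\lambda/s$, $y_l=\min\{1,x_l\}$ and

$$B_l=\{j:\ \beta_j^2\ge\tau,\ x_l\le\beta_j^2<2x_l\}.$$

Together these sets carry mass at least $\lambda/2$, so $\sum_l2^l|B_l|\ge s/2$. As $\sum_l2^{-l/2}<4$, some level $l_*$ satisfies $|B_{l_*}|\ge2^{-3l_*/2}s/8$.

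At each level $l$, draw $M_l=\min\{p,\lceil48\cdot2^{3l/2}p/s\rceil\}$ coordinates uniformly without replacement. With probability at least $1-e^{-6}$, the draw at level $l_*$ contains some $j_*\in B_{l_*}$.

Write $\mu_j=\mu(e_j,e_j)$, so that $\mu_j\asymp\alpha\min\{1,\beta_j^2\}$. Set $\Delta_l=c\alpha y_l$, with $c$ so small that $\mu_j\ge6\Delta_l$ on $B_l$. At level $l$, estimate every drawn $\mu_j$ to accuracy $\Delta_l$, with total failure probability $2^{-l}/1000$. By Hoeffding's inequality, this takes $CM_l(\ell+l)/\Delta_l^2$ users.

Let $\hat\jmath$ maximize the estimate minus $\Delta_l$, over all levels and all drawn coordinates. With probability at least $0.99$,

$$\mu_{\hat\jmath}\ge\mu_{j_*}-2\Delta_{l_*}\ge\mu_{j_*}/2,$$

which implies (3.1). By Assumption 1, the number of users is at most

$$\frac{C\ell}{\alpha^2}\sum_l(1+l)\Big(\frac{ps}{\lambda^2}2^{-l/2}+p\Big)\le\frac{C\ell}{\alpha^2}\Big(\frac{ps}{\lambda^2}+p\log^2s\Big)\le C\bar n(1+\lambda)\ell .$$

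With unrestricted rounds we use median elimination [9]. Among $M$ distributions on $\{-1,1\}$, it finds one whose mean is within $\Delta$ of the largest, with probability $1-\zeta$, from $CM\Delta^{-2}\log(2/\zeta)$ samples. Run it at level $l$ with $\Delta=\Delta_l$ and $\zeta=2^{-l}/1000$, and then estimate only the mean of the winner. Now $\mu_{\hat\jmath}\ge\mu_{j_*}-3\Delta_{l_*}\ge\mu_{j_*}/2$, and the factor $\ell$ disappears from the count. ∎

### 4.3 Proof of Theorem 1

We need to know how much of $\beta$ survives a random mask.

**Lemma 4.** *Let $A$ contain the coordinates independently, each $j$ with $\beta_j^2\ge\lambda/(4s)$ having probability at least $\delta/2$. Then*

$$\mathbb P\big(|\beta_A|_2^2<\delta\lambda/16\big)\le32\tau/(\delta\lambda).$$

*Proof.* Let $Y$ be the sum of $\beta_j^2$ over those $j\in A$ with $\beta_j^2\le\tau$. Then $\mathbb EY\ge\frac\delta2(\frac\lambda2-\frac\lambda4)$ and $\mathrm{Var}\,Y\le\tau\,\mathbb EY$. Apply Chebyshev's inequality. ∎

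Put $\bar\delta=1/(1+\lambda)$, and note that $\bar\delta\ge1/s$. We define two steps. Each takes one round and starts from an anchor $v$ with a prescribed lower bound $a_0\le a(v)$.

*The final step.* Apply Proposition 1 with $A=\{1,\dots,p\}$, $D=p$ and $k=s$, and normalize $\hat w$. With $C\lambda\bar n\ell/(a_0\epsilon)$ users, the loss is at most $\epsilon$ with probability at least $1-e^{-s}$.

*The growth step at rate $\delta\in[1/s,\bar\delta]$.* Suppose that (3.1) holds. Draw a mask containing each coordinate independently with probability $\delta$, and let $A$ be this mask together with $\hat\jmath$. Apply Proposition 1 with $k=\lceil L\delta s\rceil$ and $D=\lceil L\delta p\rceil$, where $L$ is a large absolute constant.

If $\tau\ge10^{-4}\delta\lambda$, then $|\beta_A|_2^2\ge c\delta\lambda$ by (3.1). Otherwise we get the same bound from Lemma 4. Chebyshev's inequality controls $|A|$ and $|\beta_A|_0$. So $C\delta\lambda\bar n\ell/a_0$ users give $\sin^2\angle(\hat w,\beta_A)\le1/2$, and hence

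$$a(\hat w)\ge c_1\delta\lambda,\tag{4.1}$$

except with probability at most

$$\frac{C'}{L\delta s}+\frac{32\tau}{\delta\lambda}\mathbf 1\{\tau<10^{-4}\delta\lambda\}.\tag{4.2}$$

The absolute constants $c_1$ and $C'$ depend neither on $L$ nor on $a_0$. In particular, the constant in (4.1) does not deteriorate under iteration. Consider increasing rates that at least double at every step except possibly the last. If $L$ is large enough, the sum of (4.2) over such rates is at most $0.02$.

*One round.* A standard Gaussian vector $v_0$ satisfies $a(v_0)\ge c\lambda/p$ with probability at least $0.99$. The final step from $v_0$ uses $C\bar n\ell p/\epsilon$ users. This proves the theorem for $T=1$.

*Several rounds.* Let $R\ge2$ be an integer and let $\rho\ge2$ satisfy

$$\rho^R\ge p/\epsilon\quad\text{or}\quad\rho^{R-1}\ge s/\epsilon.\tag{4.3}$$

Set $\delta_t=\min\{\bar\delta,\ \rho^{t-1}\max(1/s,\rho/p)\}$.

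In round 1, run the protocol of Proposition 2. If $\delta_1=1/s$, take $v_1=e_{\hat\jmath}$, which has strength at least $c\lambda/s$.

Otherwise $\delta_1\le\rho/p$. In this case we also run in round 1 the growth step at rate $\delta_1$ from $v_0$, without adding $\hat\jmath$ to the mask. This takes at most $C\rho\bar n\ell$ users. By the dichotomy above, one of $e_{\hat\jmath}$ and $\hat w$ has strength at least $c\delta_1\lambda$, outside the exceptional events already counted. Take

$$v_1=\xi e_{\hat\jmath}+\xi'\hat w/|\hat w|_2,$$

with independent standard Gaussians $\xi$ and $\xi'$; a vector $\hat w=0$ is always replaced by $e_1$. Then $a(v_1)\ge c\delta_1\lambda$ with conditional probability at least $0.99$.

In round $t=2,\dots,R-1$, run the growth step at rate $\delta_t$ from the current anchor, unless $\delta_{t-1}=\bar\delta$ already. By (4.1) we may take $a_0=c\delta_{t-1}\lambda$, so the round uses at most $C\rho\bar n\ell$ users. In round $R$, run the final step. By (4.3), it uses

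$$\frac{C\bar n\ell}{\epsilon\,\delta_{R-1}}\le C\bar n\ell\Big(\frac{1+\lambda}\epsilon+\rho\Big)$$

users. The total failure probability is below $1/3$, and the total number of users is at most $C\bar n\ell\big((1+\lambda)/\epsilon+R\rho\big)$.

It remains to choose $R\le T$ and $\rho$. Given $x\ge4$ and an integer $t\ge1$, put $t'=\min\{t,\lfloor\log_2x\rfloor\}$ and $\rho=x^{1/t'}\ge2$. If $t'=t$, then $t'\rho\le2\phi_t(x)$. Otherwise $t'\rho\le4\log_2x\le C\phi_t(x)$. Use either $(t,x)=(T,p/\epsilon)$ with $R=t'$, or $(t,x)=(T-1,s/\epsilon)$ with $R=t'+1$, whichever is cheaper. ∎

### 4.4 Proof of Lemma 3

Put $y=\min\{1,\beta_j^2\}/x$ and $\Delta^2=c\alpha^2a_0x$. By Lemma 1, we can choose $c$ so that $\mu(e_j,v)^2\ge4\Delta^2y$ whenever $a(v)\ge a_0$. At stage $r=1,\dots,\lceil\ell\rceil$, query $\lceil4r/\Delta^2\rceil$ new users. Drop $j$ and stop if their average answer is smaller than $\Delta$ in absolute value. The first property is immediate.

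If $\beta_j=0$, Hoeffding's inequality shows that stage $r$ is passed with probability at most $2e^{-2r}\le e^{-r}$. This gives the second property.

The third property is trivial for $y<1$. For $y\ge1$, stage $r$ drops $j$ with probability at most $e^{-2ry}$, and $\sum_{r\ge1}e^{-2ry}\le1/y$. ∎

### 4.5 Proof of Theorem 2

Find $\hat\jmath$ with the second protocol of Proposition 2, and start from $v_1=e_{\hat\jmath}$. Run growth steps at the rates $\delta_t=\min\{\bar\delta,2^{t-1}/s\}$, $t\ge2$, until $\bar\delta$ is reached. There are at most $C\log s$ of them, and $a_0\ge c\delta_t\lambda$ in each.

We modify each step by passing every coordinate of the mask through the test of Lemma 3, with $x=\lambda/(8s)$, before adding $\hat\jmath$. Since $s\ell^2\le Cp$, the tests use on average at most $C\delta_tp/(\alpha^2a_0x)\le C\bar n$ users.

Given the past, the screened mask contains the coordinates independently. It satisfies the hypothesis of Lemma 4, and its expected size is at most $2\delta_ts$. We can therefore take $D=k=\lceil L\delta_ts\rceil$ in Proposition 1. Then (4.1) and (4.2) hold with $Cs^2/(\alpha^2\lambda^2)\le C\bar n$ further users.

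At the end, $a_0=c\lambda/(1+\lambda)$. Test all $p$ coordinates with $x=c'\epsilon\lambda/s$, and let $A$ be the set of those kept. This takes on average at most $C\bar n(1+\lambda)/\epsilon$ users. Moreover, $\mathbb E|A|\le2s$ and

$$\mathbb E|\beta-\beta_A|_2^2\le x\sum_{j\in J(\beta)}\max\{1,\beta_j^2\}\le3c'\epsilon\lambda .$$

Take $c'$ small. With probability at least $0.98$, we have $|A|\le200s$ and $\sin^2\angle(\beta_A,\beta)\le\epsilon/8$. Proposition 1 with $D=k=200s$ and $C\bar n(1+\lambda)/\epsilon$ users then gives $\sin^2\angle(\hat w,\beta_A)\le\epsilon/8$. So the loss is at most $\epsilon$.

The bounds on the expected number of users hold whether or not the earlier steps succeed. Abort if the total exceeds $100$ times their sum. The overall failure probability remains below $1/3$. ∎

### 4.6 Proof of Theorem 3

We give the main argument first and postpone the proof of its key lemma.

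*The prior.* Let $V_1$ and $V_2$ be disjoint sets of $d=\lfloor p/2\rfloor$ coordinates. Put

$$k=s/6,\qquad\kappa=k/d\le1/2,\qquad\eta=100\epsilon,\qquad\gamma_1^2=\frac{3\lambda}{2k},\qquad\gamma_2^2=\eta\gamma_1^2.$$

The coordinates of $\beta$ are independent. For $j\in V_b$, the coordinate $\beta_j$ is $0$ with probability $1-\kappa$ and $\pm\gamma_b$ with probability $\kappa/2$ each. Any remaining coordinate is zero. Thus $\beta_{V_1}$ is the anchor and $\beta_{V_2}$ is the perturbation. Assumption 1 gives $\gamma_2\le\gamma_1\le1/8$.

Write $J=J(\beta)$, and let $\omega\in\{-1,1\}^J$ be the vector of signs. Let $\mathcal E$ be the event that $|J\cap V_1|$ and $|J\cap V_2|$ both lie in $[0.9k,1.1k]$. On $\mathcal E$ we have $\beta\in\mathcal B$.

Fix a $T$-round protocol that satisfies (1.3). Let $\mathbb P_\beta^t$ be the law of $H_t$, which is defined for every $\beta\in\mathbb R^p$. Let $\beta^{(j)}$ be $\beta$ with its $j$-th sign flipped. We track the quantities

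$$S_t^b=\mathbb E\sum_{j\in J\cap V_b}h^2\big(\mathbb P_\beta^t,\mathbb P_{\beta^{(j)}}^t\big),\qquad I_t=I(\omega;H_t\mid J),$$

where $I$ denotes conditional mutual information. Apply the logarithmic Sobolev inequality of Lemma 2 to the square root of the likelihood of $H_t$, viewed as a function of $\omega$. Integrating over $H_t$ and $J$ gives

$$I_t\le\tfrac12(S_t^1+S_t^2).\tag{4.4}$$

We also have $I_0=0$ and $1+I_t\le1+\mathbb E|J|\log2\le s$.

*Accuracy requires information.* Put $u=\beta_{V_1}$. For $j\in J\cap V_2$, guess $\omega_j$ by the sign of $\hat\theta_j\langle\hat\theta,u\rangle$, and let $R$ be the number of wrong guesses. On $\mathcal E$,

$$\|\hat\theta\hat\theta^\top-\theta_1\theta_1^\top\|_2^2\ \ge\ \frac{|(\hat\theta\hat\theta^\top-\theta_1\theta_1^\top)u|_2^2}{|u|_2^2}\ \ge\ R\,\frac{\gamma_2^2|u|_2^2}{|\beta|_2^4}\ \ge\ \frac{R\eta}{2k}.$$

So on $\mathcal E$, a loss of at most $\epsilon$ forces $R\le k/50$. For $s_0$ large, the Chebyshev and Cauchy–Schwarz inequalities give $\mathbb E[|J\cap V_2|\mathbf 1_{\mathcal E^c}]\le k/25$. By (1.3),

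$$\mathbb ER\le k/50+k/3+k/25\le0.4k .$$

Now condition on $J$ and on all signs other than $\omega_j$. The $j$-th guess is wrong with probability at least $\frac12\big(1-h(\mathbb P^T_\beta,\mathbb P^T_{\beta^{(j)}})\big)$. By Cauchy–Schwarz, $\mathbb ER\ge\frac12\big(k-\sqrt{kS_T^2}\big)$, where $S_T^2$ stands for $S^b_T$ with $b=2$. Hence

$$S_T^2\ge k/25.\tag{4.5}$$

*Information grows at a limited speed.*

**Lemma 5.** *There is an absolute constant $C_0$ such that the following holds. Put $N_t=C_0m_t/\bar n$ and*

$$\Gamma_t=\sum_{r\le t}N_r\min\{s/\lambda,\ 1+I_{r-1}\}.$$

*Then $S_t^1\le\Gamma_t$ and $S_t^2\le\eta\Gamma_t$ for all $t$. For $t=1$, both inequalities also hold with $N_1s/p$ in place of $\Gamma_1$.*

Let $N=\sum_tN_t=C_0n/\bar n$. Lemma 5 and (4.5) give

$$\Gamma_T\ge cs/\epsilon.\tag{4.6}$$

Since $\Gamma_T\le Ns\min\{1,1/\lambda\}$, we get $N\ge c(1+\lambda)/\epsilon$. If $T=1$, the last assertion of Lemma 5 gives $N\ge cp/\epsilon$, and we are done.

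Let $T\ge2$. By (4.4), we have $I_t\le\Gamma_t$ and $I_1\le N_1s/p$. Therefore

$$1+\Gamma_2\le1+N_1+N_2+\frac spN_1N_2,\qquad 1+\Gamma_t\le(1+N_t)(1+\Gamma_{t-1})\quad(t\ge3).$$

The inequality of arithmetic and geometric means yields

$$1+\Gamma_T\le\Big(1+\frac N{T-1}\Big)^{T-1}+\frac sp\Big(1+\frac NT\Big)^T.$$

With (4.6), this implies $N\ge\min\{\phi_{T-1}(cs/\epsilon),\ \phi_T(cp/\epsilon)\}$. By (2.1) and the first bound on $N$, we conclude that $N\ge c\Psi_T$. ∎

### 4.7 Proof of Lemma 5

For a measurable $f$ with $|f|\le1$, let $F(\beta)=\int f\,dP_\beta$. The function $F$ is even. For $x\in\mathbb R^p$, write $\partial_j^xF(\beta)=F(\beta+x_je_j)-F(\beta)$. We use two facts, proved below.

**Fact 1.** *For all $\beta\in\mathbb R^p$ and all $x,y$ with $|x|_\infty,|y|_\infty\le1/4$,*

$$\sum_j(\partial_j^xF(\beta))^2\le C|x|_\infty^2,\qquad\sum_j\big(\partial_j^xF(\beta)+\partial_j^{-x}F(\beta)\big)^2\le C|x|_\infty^4,$$

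$$\sum_{j\ne l}(\partial_j^x\partial_l^yF(\beta))^2\le C|x|_\infty^2|y|_\infty^2 .$$

**Fact 2.** *Let $G$ be an odd map from a discrete cube to a Euclidean space, with $\sum_l|G(\omega)-G(\omega^{(l)})|_2^2\le v$ for all $\omega$. Let $\pi_0$ be the uniform distribution on the cube. Then every distribution $\pi$ on the cube satisfies*

$$\mathbb E_\pi|G|_2^2\le4v\big(1+K(\pi,\pi_0)\big).$$

*Reduction to bounded functions.* Let $Q$ be $\alpha$-private. It has a density with values in $[e^{-\alpha},e^\alpha]$ with respect to the probability measure $\nu=Q(\cdot\mid0)$. Write this density as $1+2\alpha f_z(x)$, where $|f_z|\le1$. Bounding $K$ by the $\chi^2$-divergence gives

$$K(QP_\beta,QP_{\beta'})\le4e\,\alpha^2\int\big(F_z(\beta)-F_z(\beta')\big)^2\,d\nu(z).\tag{4.7}$$

Fix $b\in\{1,2\}$ and write $\gamma=\gamma_b$. Since the prior is a product,

$$S_t^b=\frac\kappa{1-\kappa}\,\mathbb E\sum_{j\in V_b\setminus J}h^2\big(\mathbb P^t_{\beta+\gamma e_j},\mathbb P^t_{\beta-\gamma e_j}\big).\tag{4.8}$$

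The triangle inequality for $h$ and the bound $h^2\le K$ then give

$$S_t^b\le4\kappa\,\mathbb E\sum_{j\in V_b\setminus J}\sum_\pm K\big(\mathbb P^t_\beta,\mathbb P^t_{\beta\pm\gamma e_j}\big).$$

Expand each divergence by the chain rule. In every term the history has the law induced by $\beta$ itself, whatever $j$ is. By (4.7), a user in round $r$ contributes at most

$$C\kappa\alpha^2\,\mathbb E\int\Lambda_{F_z}(\beta)\,d\nu(z),\qquad\Lambda_F(\beta)=\sum_{j\in V_b\setminus J}\sum_\pm\big(F(\beta\pm\gamma e_j)-F(\beta)\big)^2.\tag{4.9}$$

Here the expectation is over $(\beta,H_{r-1})$, and $\nu$ and $(F_z)$ are determined by $H_{r-1}$.

*An arbitrary round.* Condition on $(J,H_{r-1})$, and let $\pi$ be the conditional law of $\omega$. Fix $F=F_z$. The first bound of Fact 1 gives $\Lambda_F\le C\gamma^2$. For a finer bound, set

$$G_j(\beta)=\tfrac12\big(F(\beta+\gamma e_j)-F(\beta-\gamma e_j)\big),\qquad G=(G_j)_{j\in V_b\setminus J}.$$

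The second bound of Fact 1 gives $\Lambda_F\le2|G|_2^2+C\gamma^4$.

Since $F$ is even, $G$ is an odd function of $\omega$. Apply the third bound of Fact 1 with $x=\pm(\gamma,\dots,\gamma)$ and $y=-2\beta$. This gives

$$\sum_{l\in J}|G(\beta)-G(\beta^{(l)})|_2^2\le C\gamma^2\gamma_1^2 .$$

By Fact 2, $\mathbb E_\pi\Lambda_F\le C\gamma^2\gamma_1^2(1+K(\pi,\pi_0))$. The expectation of $K(\pi,\pi_0)$ is $I_{r-1}$. So the contribution (4.9) is at most

$$C\kappa\alpha^2\gamma^2\gamma_1^2\min\{\gamma_1^{-2},\ 1+I_{r-1}\}.$$

Now $\kappa\alpha^2\gamma_1^4\le C/\bar n$ and $\gamma_1^{-2}\le s/\lambda$. Summing over the users proves the first assertion.

*The first round.* Here the kernels depend only on the public seed, which is independent of $\beta$. Apply $h^2\le K$ and (4.7) directly to (4.8). We get

$$S_1^b\le C\kappa\,m_1\alpha^2\sup_{|f|\le1}\ \mathbb E\sum_{j\in V_b\setminus J}G_j(\beta)^2,$$

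where $\beta$ follows the prior.

Given $\beta_j=0$, the variable $G_j(\beta)$ is centered, because it is odd. Apply the Efron–Stein inequality [5, Theorem 3.1], bounding the variance in coordinate $l$ by the mean squared distance to the value at $\beta_l=0$. Let $y$ equal $\gamma_1$ on $V_1$, $\gamma_2$ on $V_2$ and zero elsewhere. Then

$$\mathbb E\big[\mathbf 1\{\beta_j=0\}G_j(\beta)^2\big]\le\frac{\kappa}{2(1-\kappa)}\sum_{l\ne j}\sum_\pm\mathbb E\big[\mathbf 1\{\beta_j=\beta_l=0\}\,(\partial_l^{\pm y}G_j(\beta))^2\big].$$

By the third bound of Fact 1, the sum over $j$ is at most $C\kappa\gamma^2\gamma_1^2$. Since $\kappa\le s/p$, this proves the last assertion. ∎

### 4.8 Proof of Fact 1

The distribution $P_\beta$ is the law of $W+g\beta$, with independent $W\sim N(0,I_p)$ and $g\sim N(0,1)$. Put

$$Y=f(W+g\beta),\qquad L_j^x=\exp\big(gx_jW_j-g^2x_j^2/2\big)-1 .$$

Shifting $W$ conditionally on $g$ gives

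$$\partial_j^xF(\beta)=\mathbb E[YL_j^x],\qquad\partial_j^x\partial_l^yF(\beta)=\mathbb E[YL_j^xL_l^y]\quad(j\ne l).$$

Given $g$, variables $L$ with different lower indices are independent and centered. So each of the following four families is orthogonal in $L^2$:

$$(L_j^x)_j,\qquad(L_j^x+L_j^{-x})_j,\qquad(L_j^xL_l^y)_{j<l},\qquad(L_j^xL_l^y)_{j>l}.$$

Because $|x|_\infty,|y|_\infty\le1/4$, their second moments satisfy

$$\mathbb E(L_j^x)^2=\mathbb E\big[e^{g^2x_j^2}-1\big]\le Cx_j^2,$$

$$\mathbb E(L_j^x+L_j^{-x})^2=4\,\mathbb E\big[\cosh(g^2x_j^2)-1\big]\le Cx_j^4,$$

$$\mathbb E(L_j^xL_l^y)^2=\mathbb E\big[(e^{g^2x_j^2}-1)(e^{g^2y_l^2}-1)\big]\le Cx_j^2y_l^2 .$$

Since $\mathbb EY^2\le1$, Bessel's inequality gives the three bounds. ∎

### 4.9 Proof of Fact 2

As $G$ is odd, it is centered under $\pi_0$. The variance bound of Lemma 2, applied to each coordinate, gives $\mathbb E_{\pi_0}|G|_2^2\le v/4$.

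Let $Y=(|G|_2-\mathbb E_{\pi_0}|G|_2)_+$. The function $|G|_2$ satisfies $\mathcal D|G|_2\le v$, so $\pi_0(Y>t)\le e^{-t^2/v}$ and $\mathbb E_{\pi_0}e^{Y^2/(2v)}\le2$. The variational formula for relative entropy yields

$$\mathbb E_\pi Y^2\le2v\big(K(\pi,\pi_0)+\log2\big).$$

The claim follows from $|G|_2^2\le v/2+2Y^2$. ∎
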